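# A two-pass proof of fast rates for prediction with limited expert advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saad and Blanchard showed that, for a Lipschitz and strongly convex loss, observing two of $K$ experts per training round and predicting with two experts suffices for an excess risk of order $1/T$ with high probability. We give a short proof of this result. One pass over the experts selects a leader, a second pass selects a partner for it, and we predict with their midpoint. The analysis uses one exponential inequality and the triangle inequality. It also improves the bound from $K^2\log(KT/\delta)/T$ to $K\log(K/\delta)/T$, simultaneously for all $T$. The instance-dependent guarantees follow by counting queries.

## 1 Introduction and setting

We study the prediction of a random target $Y$ from the advice $F_1,\dots,F_K$ of $K\ge2$ experts, which takes values in a closed convex set $\mathcal X\subseteq\mathbb R^d$. A forecast $F$ has risk $R(F)=\mathbb E[l(F,Y)]$, and the benchmark is $R^*=\min_iR(F_i)$. Training rounds are independent copies of $(Y,F_1,\dots,F_K)$. In each round the learner chooses at most $m$ experts on the basis of the past, then sees their advice and the target. When interrupted, it returns a convex combination $\hat g$ of at most $p$ experts.

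**Assumption 1.** For every $y$, the map $l(\cdot,y)$ is $L$-Lipschitz and $l(\cdot,y)-\frac{\rho^2}{2}\|\cdot\|^2$ is convex.

This assumption holds throughout. We put $B=8L^2/\rho^2$, fix $\delta\in(0,1)$, and write $c$ for absolute constants.

The main result of Saad and Blanchard [SB21, Theorem 5.1 and Corollary 5.2] concerns $m=p=2$ and an unknown horizon. For $T\ge2K^2$, their learner achieves, with probability at least $1-3\delta$,

$$R(\hat g)\le R^*+cB\min\left\{\frac{K^2\log(KT/\delta)}{T},\ \sqrt{\frac{K\log(KT/\delta)}{T}}\right\}.\tag{1}$$

Our contributions are as follows.

- Section 3 analyzes a two-pass rule whose excess risk is of order $K\log(K/\delta)/T$. This one bound implies both terms of (1).
- Section 4 removes the knowledge of $T$ by doubling, which completes the proof of (1). It also obtains the instance-dependent guarantee of [SB21, Theorem 5.3], with the same threshold on $T$.
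- Section 5 does the same for the budgeted guarantee of [SB21, Theorem 4.1].

The simplification comes from using a different learner. Since [SB21, Theorem 5.1] is phrased in terms of the counters of the original algorithm, Appendix C also proves that statement, and (1), for the original algorithm. The instance-dependent bounds are proved for our learners only.

**Remarks.** Dividing the loss by $B$ and multiplying forecasts by $L/B$, we may assume $L=B=1$ and $\rho^2=8$. Algorithms and proofs use these units. Strong convexity then reads

$$l\Big(\frac{x+x'}2,y\Big)\le\frac{l(x,y)+l(x',y)}2-\|x-x'\|^2 .$$

By the Lipschitz property, the left side is at least $\frac12(l(x,y)+l(x',y))-\frac12\|x-x'\|$. Hence $\|x-x'\|\le\frac12$, and every excess risk is at most $\frac12$. With

$$r_i=R(F_i)-R^*,\qquad d_{ij}^2=\mathbb E\|F_i-F_j\|^2,\qquad M_{ij}=\tfrac12(F_i+F_j),$$

taking expectations gives

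$$R(M_{ij})-R^*\le\tfrac12(r_i+r_j)-d_{ij}^2.\tag{2}$$

## 2 Discussion of related work

**Fast rates with limited advice:** The proof of (1) in [SB21] is the only earlier one we know. It samples all surviving pairs evenly, eliminates experts by pairwise tests, and finally chooses between a midpoint and an empirical risk minimizer. It uses the empirical Bernstein, Bernstein and Hoeffding inequalities. Our proof of (1) uses one inequality, proved below, and needs no elimination, balancing of counts or second estimator. From [SB21] we keep the midpoint prediction and the boundedness argument above. For the instance-dependent bounds we also keep their pairwise form of successive elimination [EMM06].

A linear dependence on $K$ was obtained in [SB23] for cumulative regret, using randomized exponential weights. That result concerns a sequence of predictions, whose average may involve all the experts.

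**Fast rates in the full information setting:** Cancelling a variance term against the curvature of the loss is the principle behind the empirical star algorithm [A07], the procedure of [LM09] and the midpoint estimator analyzed in [KRV22]. A short analysis through sequential predictors is given in [HZC23]. These methods observe every expert on every sample. Our second pass is a penalized version of Audibert's star step. Quadratic corrections of the kind we use appear in [CMS07, W17], and Lemma 1 is a standard supermartingale bound in the style of [F75].

**Maximum selection from noisy comparisons:** Our first pass follows the sequential elimination scheme of [FHOPR17], which replaces a leader only by a challenger that is better with high confidence. As in that work, we examine the moment when the best candidate meets the leader. In our problem the final leader may still have excess risk of order $T^{-1/2}$. The step we have not found in earlier work is that this leader is nevertheless a valid center for the star step.

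## 3 The fixed horizon case

At any time, let $T_{ij}$ be the number of past rounds in which both $i$ and $j$ were queried. We allow $i=j$. Let $\hat X_{ij}$ and $\hat d_{ij}^2$ be the averages over those rounds of $l(F_i,Y)-l(F_j,Y)$ and $\|F_i-F_j\|^2$. For an integer $u\ge1$, define

$$x_u=\log\frac{2K^2u(u+1)}{\delta},\qquad \Delta_{ij}(u)=\hat X_{ij}-\frac{\hat d_{ij}^2}{u}-\frac{3ux_u}{T_{ij}}.$$

The statistic $\Delta_{ij}(u)$ is a lower confidence bound on $r_i-r_j$.

**Lemma 1.** *For any querying strategy, the following event $\mathcal A$ has probability at least $1-\delta$: for all $i,j,u$ and at all times with $T_{ij}\ge1$,*

$$r_i-r_j-\frac{3d_{ij}^2}{2u}-\frac{6ux_u}{T_{ij}}\ \le\ \Delta_{ij}(u)\ \le\ r_i-r_j-\frac{d_{ij}^2}{2u}.\tag{3}$$

*Proof.* Let $Z=l(F_i,Y)-l(F_j,Y)-\|F_i-F_j\|^2/u$ and $\theta=\pm1/(3u)$. Then $\mathbb EZ=r_i-r_j-d_{ij}^2/u$ and $|Z|\le\frac32\|F_i-F_j\|\le\frac34$. Since $e^v\le1+v+\frac23v^2$ for $|v|\le\frac14$,

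$$\mathbb E\exp\left(\theta(Z-\mathbb EZ)-\tfrac32\theta^2d_{ij}^2\right)\le1.$$

Queries are chosen before the round is drawn. The product of these exponentials over the rounds in which $i$ and $j$ are both queried is therefore a nonnegative supermartingale starting at $1$. By Ville's inequality [V39], such a process ever exceeds $e^{x_u}$ with probability at most $e^{-x_u}$. These probabilities sum to $\delta$ over $i,j,u$ and the two signs. Outside the exceptional events, the running average $\hat Z$ always satisfies

$$|\hat Z-\mathbb EZ|\le\frac{d_{ij}^2}{2u}+\frac{3ux_u}{T_{ij}},$$

which is (3). ∎

> **Algorithm 1: TwoPass$(S,n)$**, for a set of experts $S$.
>
> 1. Start with any leader $k\in S$. For each $j\in S$ in turn, query $(k,j)$ for $n$ rounds, then set $k\leftarrow j$ if $\Delta_{kj}(24)>0$.
> 2. Keeping the final leader $k$, query $(k,j)$ for $n$ rounds for each $j\in S$. Choose $k'\in\arg\min_{j\in S}\Delta_{jk}(1)$.
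>
> Return $M_{kk'}$.

The rule takes $2|S|n$ rounds.

**Theorem 2.** *On $\mathcal A$, if $n\ge1$ and $S$ contains an optimal expert $i^*$, then*

$$R(M_{kk'})\le R^*+147B\,\frac{x_{24}}{n}\le R^*+cB\,\frac{\log(K/\delta)}{n}.$$

*Proof.* Let $h$ be the leader just after $i^*$ is examined in the first pass. Either $h=i^*$, or $\Delta_{hi^*}(24)\le0$ at that moment. In both cases, by (3),

$$r_h\le\frac{d_{hi^*}^2}{16}+\frac{144x_{24}}{n}.\tag{4}$$

Also by (3), each change of leader lowers the risk, so $r_k\le r_h$.

By the triangle inequality, some $i\in\{h,i^*\}$ satisfies $d_{ki}\ge d_{hi^*}/2$. For either choice, $r_i\le r_h$. Applying (3) to both sides of $\Delta_{k'k}(1)\le\Delta_{ik}(1)$ gives

$$r_{k'}-\frac32d_{kk'}^2-\frac{6x_1}{n}\ \le\ r_i-\frac{d_{ki}^2}{2}\ \le\ r_h-\frac{d_{hi^*}^2}{8}.$$

Combining this with (2) and then (4),

$$2\big(R(M_{kk'})-R^*\big)\ \le\ r_k+r_{k'}-2d_{kk'}^2\ \le\ 2r_h-\frac{d_{hi^*}^2}{8}+\frac{6x_1}{n}\ \le\ \frac{294x_{24}}{n}.$$

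Finally, $x_{24}=\log(1200K^2/\delta)\le13\log(K/\delta)$. ∎

For a known horizon $T\ge 2K$, taking all the experts and $n=\lfloor T/(2K)\rfloor$ gives the rate $K\log(K/\delta)/T$.

**Remark.** The queries serve only to ensure that $T_{ij}\ge n$ for each pair compared. With full information we can omit them and take $n=T$, which gives the rate of [SB21, Theorem 3.1].

With $2\le m\le K$ queries per round, process the experts in groups of at most $m-1$, querying each group together with the current leader. Any new leader belongs to the group, so all the required comparisons are available. This takes $2n\lceil K/(m-1)\rceil$ rounds. The resulting rate is $(K/m)\log(K/\delta)/T$, compared with $(K/m)^2\log(KT/\delta)/T$ in [SB21].

## 4 Two queries per round ($m=p=2$)

When the horizon is unknown, we repeat TwoPass with doubling lengths. To adapt to easy instances as well, we discard experts between repetitions.

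A *sweep* queries each pair $i\le j$ of the current set $S$ once. It then removes, one at a time, every $i$ such that $\Delta_{ij}(u)>0$ for some $j$ still in $S$ and some $u\ge1$. Only $u\le T_{ij}$ need be tried, and $S$ never becomes empty because $\Delta_{ii}(u)<0$. On $\mathcal A$, a removal implies $r_i>r_j$, so optimal experts are never removed.

> **Algorithm 2: Unknown horizon.**
>
> Initialize $S=\hat S=\{1,\dots,K\}$ and $\hat g=F_1$. For epochs $q=0,1,2,\dots$:
>
> 1. Perform sweeps for $3\cdot2^q$ rounds, resuming any unfinished sweep.
> 2. Run TwoPass$(S,n)$ with $n=\lfloor2^q/(2|S|)\rfloor$. Store its output as $\hat g$ and set $\hat S\leftarrow S$. If $n=0$, take any expert of $S$ as the output.
>
> On interruption, return $\hat g$.

**Theorem 3 (Empirical bound).** *With probability at least $1-\delta$, for all $T\ge1$, the output of Algorithm 2 in round $T$ satisfies*

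$$R(\hat g)\le R^*+cB\min\left\{1,\ \frac{|\hat S|\log(K/\delta)}{T}\right\}.$$

*Proof.* Work on $\mathcal A$. The excess risk is at most $\frac12$, so we may assume $T\ge32|\hat S|$. Epoch $q$ lasts at most $4\cdot2^q$ rounds. The last completed epoch $q$ therefore satisfies

$$T\le4(2^{q+2}-1).\tag{5}$$

Its call to TwoPass used $n\ge\lfloor T/(32|\hat S|)\rfloor\ge T/(64|\hat S|)$. Apply Theorem 2. ∎

**Corollary 4 (Instance independent bound).** *With probability at least $1-\delta$, for all $T\ge1$,*

$$R(\hat g)\le R^*+cB\min\left\{\frac{K\log(K/\delta)}{T},\ \sqrt{\frac{K\log(K/\delta)}{T}}\right\}.$$

*In particular, (1) holds.*

*Proof.* Use $|\hat S|\le K$ and $\min\{1,a\}\le\sqrt a$. ∎

**Remark.** Both proofs remain valid if step 1 of Algorithm 2 is deleted. That step is needed only for the next theorem.

We use the complexity measures of [SB21]. Assume that some expert is suboptimal, since otherwise $R(\hat g)\le R^*$ by convexity. Set $\Lambda_i=\infty$ if $i$ is optimal, and otherwise, in the original units,

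$$\Lambda_i=\min_{i^*\text{ optimal}}\ \max\left\{\frac{L^2d_{ii^*}^2}{r_i^2},\ \frac{B}{r_i}\right\}.$$

For $\epsilon>0$, let

$$\mathcal S_\epsilon=\{i:\Lambda_i>1/\epsilon\},\qquad\Lambda^*=\max_{i:\Lambda_i<\infty}\Lambda_i,\qquad\mu=\min\{1/\epsilon,\Lambda^*\}.$$

**Theorem 5 (Instance dependent bound).** *Let $C_\epsilon=K\sum_{i\notin\mathcal S_\epsilon}\Lambda_i+2|\mathcal S_\epsilon|^2\mu$. With probability at least $1-\delta$, for all $\epsilon>0$ and all*

$$T\ge578\,C_\epsilon\log(C_\epsilon/\delta),$$

*the output of Algorithm 2 satisfies $R(\hat g)\le R^*+cB\epsilon$. If moreover $1/\epsilon\ge\Lambda^*$, then $R(\hat g)\le R^*$.*

The proof, in Appendix A, counts the rounds needed to remove the experts outside $\mathcal S_\epsilon$ and then applies Theorem 3.

## 5 Budgeted setting

Here any number of experts may be queried in a round, at unit cost each, within a total budget $C\ge K$. A sweep now takes a single round and costs $|S|$. Our learner performs sweeps until it cannot afford the next one. It then runs TwoPass on $S$ using the data already collected.

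**Theorem 6 (Instance dependent bound).** *Let $C'_\epsilon=\sum_{i\notin\mathcal S_\epsilon}\Lambda_i+|\mathcal S_\epsilon|\mu$. With probability at least $1-\delta$, for every $\epsilon>0$ such that*

$$C>578\,C'_\epsilon\log(KC'_\epsilon/\delta),$$

*the output satisfies $R(\hat g)\le R^*+cB\epsilon$. If moreover $1/\epsilon\ge\Lambda^*$, then $R(\hat g)\le R^*$.*

The proof is in Appendix B. The last assertion covers the case $\epsilon=0$ of [SB21, Theorem 4.1].

## 6 Conclusion

Fast rates with two queries per round require only $2K$ pairwise comparisons. If the first pass ends with a poor leader, then some earlier leader was far from the best expert. The final leader is far from at least one of these two, and strong convexity turns that distance into a gain that pays for its excess risk. We leave open whether the factor $\log K$ in Corollary 4 can be removed.

# Appendix: proofs

## A Proof of Theorem 5

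**Lemma 7.** *On $\mathcal A$, a suboptimal expert $i$ is removed after at most $193\Lambda_i\log(K\Lambda_i/\delta)$ sweeps.*

*Proof.* Let $i^*$ attain the minimum defining $\Lambda_i$. Then $d_{ii^*}^2\le\Lambda_ir_i^2$ and $\Lambda_i\ge1/r_i\ge2$. Take $u=\lceil3\Lambda_ir_i\rceil\le4\Lambda_ir_i\le2\Lambda_i$, so that

$$x_u\le\log(10K^2\Lambda_i^2/\delta)\le4\log(K\Lambda_i/\delta).$$

If $i$ survives sweep $s$, then $T_{ii^*}\ge s$, and (3) gives

$$0\ge\Delta_{ii^*}(u)\ge\frac{r_i}{2}-\frac{24\Lambda_ir_ix_u}{s}.$$

Hence $s\le192\Lambda_i\log(K\Lambda_i/\delta)$. Adding the sweep that removes $i$ gives the claim. ∎

*Proof of Theorem 5.* Work on $\mathcal A$. We may assume $\epsilon\le\frac12$, so that $\mu\ge2$ and $C_\epsilon\ge2K$. Put $\lambda=\log(C_\epsilon/\delta)$. Every $i\notin\mathcal S_\epsilon$ has $\Lambda_i\le\mu$ and $K\Lambda_i\le C_\epsilon$.

A sweep takes at most $K|S\setminus\mathcal S_\epsilon|+|\mathcal S_\epsilon|^2$ rounds. By Lemma 7, the sweeps with $S\not\subseteq\mathcal S_\epsilon$ together take at most

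$$193\lambda\Big(K\sum_{i\notin\mathcal S_\epsilon}\Lambda_i+|\mathcal S_\epsilon|^2\mu\Big)\le193\lambda C_\epsilon$$

rounds. By (5), the number of rounds devoted to sweeps in the completed epochs is

$$3(2^{q+1}-1)\ge\tfrac38(T-4)>193\lambda C_\epsilon.$$

Thus $\hat S\subseteq\mathcal S_\epsilon$.

If $1/\epsilon\ge\Lambda^*$, every expert in $\mathcal S_\epsilon$ is optimal, and (2) gives $R(\hat g)\le R^*$. Otherwise $\mu=1/\epsilon$, so $T\ge|\hat S|\log(K/\delta)/\epsilon$, and Theorem 3 concludes. ∎

## B Proof of Theorem 6

Work on $\mathcal A$, assume again that $\epsilon\le\frac12$, and put $\lambda=\log(KC'_\epsilon/\delta)$. By Lemma 7, each $i\notin\mathcal S_\epsilon$ is removed within $193\lambda\Lambda_i\le193\lambda\mu$ sweeps. The first $\lceil193\lambda\mu\rceil$ sweeps therefore cost at most $194\lambda C'_\epsilon<C$, so they are all completed.

Afterwards $S\subseteq\mathcal S_\epsilon$, and $T_{ij}\ge\mu\log(K/\delta)$ for all $i,j\in S$. If $1/\epsilon\ge\Lambda^*$, only optimal experts remain and (2) applies. Otherwise $\mu=1/\epsilon$, and we conclude by Theorem 2 and the remark following it. ∎

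## C The original algorithm

Nothing above depends on this section. It follows the argument of [SB21], with Lemma 1 replacing both Bernstein inequalities. As in that paper, the loss is taken to have values in $[0,B]$, which is $[0,1]$ in our units.

In round $t$, Algorithm 2 of [SB21] queries a least-queried pair of distinct experts in $S$. It removes $i$ if $\hat X_{ij}>6w_{ij}$ for some $j$, where

$$\alpha_{ij}^2=\frac{\log(4Kt(t+1)/\delta)}{T_{ij}},\qquad w_{ij}=\max\{\alpha_{ij}\hat d_{ij},\ \alpha_{ij}^2\}.$$

On interruption in round $T$, a sole survivor is returned. Otherwise the algorithm takes any $k\in S$, another survivor $k'$ maximizing $\hat d_{kk'}$, and an empirical risk minimizer $e\in S$. Put $\lambda=\log(KT/\delta)$ and $T_i=T_{ii}$. The output $\hat g$ is $M_{kk'}$ if $\lambda/T_{kk'}<\sqrt{\lambda/T_e}$, and $F_e$ otherwise.

**Proposition 8.** *Let $T\ge2K^2$. With probability at least $1-2\delta$, either the output is a sole survivor and is optimal, or*

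$$R(\hat g)\le R^*+cB\min\left\{\frac{\lambda}{T_{kk'}},\sqrt{\frac{\lambda}{T_e}}\right\},\qquad T_{kk'}\ge\frac{T}{K^2},\qquad T_e\ge\frac TK.$$

*Proof.* **Tests.** Work on $\mathcal A$. No test succeeds with $T_{ij}\le1$, so every pair is queried before the first removal. For $t\ge\binom K2$, take $u=\max\{1,\lfloor\hat d_{ij}/\alpha_{ij}\rfloor\}$. Then $u^2\le t$ and $K\le t+1$, so $x_u/T_{ij}\le\alpha_{ij}^2$. The upper bound in (3), applied to both orders of the pair, gives

$$|\hat X_{ij}-(r_i-r_j)|\le\hat d_{ij}^2/u+3u\alpha_{ij}^2\le5w_{ij}.$$

Thus an optimal expert $i^*$ survives, and $r_i-r_j\le11w_{ij}$ for all survivors $i,j$. Assume from now on that at least two experts survive.

**Counts.** By the querying rule, the count of any pair exceeds that of a surviving pair by at most one, and so is at most twice as large. Likewise $T_{bj}\le2T_{aj}$ for a survivor $a$, any $b$, and $j\notin\{a,b\}$. Summing over $j$ gives $T_b\le2T_a$. The two lower bounds on the counts follow.

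**Midpoint.** Drop the subscript $kk'$ from $w,\alpha,d,\hat d$. The choice of $k'$ and the comparison of counts give $w_{ki^*}\le2w$. Hence $r_k\le22w$ and $r_{k'}\le33w$. Adding the lower bounds in (3) for $(k,k')$ and $(k',k)$, with $u=1$, gives $d^2\ge\frac23\hat d^2-2\alpha^2$. By (2), and maximizing over $\hat d$,

$$R(M_{kk'})-R^*\le28w-\tfrac23\hat d^2+2\alpha^2\le c\alpha^2\le c\lambda/T_{kk'}.$$

**Empirical risk minimizer.** The successive observed losses of each expert are i.i.d. Apply Hoeffding's inequality with a union bound over experts and sample sizes. With probability at least $1-\delta$, the empirical risk of every expert $i$ is within $\sqrt{\lambda/T_i}$ of its risk. Since $T_{i^*}\ge T_e/2$, we obtain $r_e\le3\sqrt{\lambda/T_e}$.

The algorithm returns the candidate corresponding to the smaller of the two terms. ∎
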